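# The uniform mixing time of a lamplighter chain over an arbitrary reversible base

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the uniform mixing time of the lamplighter chain over every finite lazy reversible Markov chain. The result holds up to constant factors in all cases, and up to a factor $1+o(1)$ whenever there is cutoff. For two-state lamps on any regular graph with $N$ vertices, the order is $t_{\rm cov}+Nt_{\rm rel}$. On any vertex-transitive graph it is $N(t_{\rm rel}+\log N)$, and the exact asymptotics are $\max_S(|S|\log 2+\log N)/\lambda(S)$, where $\lambda(S)$ is the Dirichlet eigenvalue of the walk killed on $S$. On the hypercube $\mathbb Z_2^d$ the cutoff occurs at $(2\log 2)\,d\,2^d$.

## 1. Introduction

### Setting

Let $(X_t)$ be an irreducible Markov chain with kernel $P$ on a set $V$ of size $N\ge2$. Assume that it is reversible with respect to a probability measure $\mu$ and lazy, meaning $P(x,x)\ge1/2$. By a *graph* we mean a finite connected simple graph with its lazy simple random walk.

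Write $\gamma=1/t_{\rm rel}$ for the spectral gap, $\tau_S$ for the hitting time of $S$, and
$$H=\max_{x,y}\mathbf E_x\tau_y,\qquad t_{\rm cov}=\max_x\mathbf E_x\max_y\tau_y .$$

Place a lamp with $q\ge 2$ states at each vertex, and put $\theta=\log q$. A step of the lamplighter chain randomizes the current lamp, moves according to $P$, and randomizes the lamp at the new position. Call its kernel $Q$. Its stationary law is $\mu^\diamond(f,x)=q^{-N}\mu(x)$. For $\varepsilon\in(0,1)$ put
$$\delta(t)=\max_{a,b}\Big|\frac{Q^t(a,b)}{\mu^\diamond(b)}-1\Big|,\qquad t_u(\varepsilon)=\min\{t:\delta(t)\le\varepsilon\}.$$
A sequence of chains has *cutoff* if $t_u(\varepsilon)/t_u(\varepsilon')\to1$ for all $\varepsilon,\varepsilon'\in(0,1)$. In asymptotic statements $q$ and $\varepsilon$ are fixed.

### Previous results

The following results concern $q=2$.

* Peres and Revelle [PR] considered regular graphs with $H\le KN$. They proved that $t_u$ lies between constant multiples of $N(t_{\rm rel}+\log N)$ and $N(t_{\rm mix}+\log N)$, where $t_{\rm mix}$ is the total variation mixing time of the base and the constants depend on $K$. They also found the order $n^{d+2}$ on $\mathbb Z_n^d$ for fixed $d$.
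* Ganapathy and Tetali [GT] proved the matching upper bound $C_KN(t_{\rm rel}+\log N)$ for regular graphs with $H\le KN$. They state it for the equivalent $L^2$ mixing time.
* Komjáthy, Miller and Peres [KMP] proved $t_u\asymp N(t_{\rm rel}+\log N)$ for vertex-transitive graphs satisfying $H\le KN$ and two conditions on the Green function. They deduced $t_u\asymp dn^{d+2}$ on $\mathbb Z_n^d$, uniformly in $n\ge2$ and $d\ge3$.
* Peres and Revelle proved cutoff for vertex-transitive graphs and located it for cycles and complete graphs. They point out that its location is unknown for the hypercube [PR, §2].

To my knowledge these are the best previous results.

### New results

Norms and inner products on $V$ are those of $L^2(\mu)$. Let $\mathcal E(f)=\langle f,(I-P)f\rangle$. For nonempty $S\subseteq V$ define
$$\lambda(S)=\min\{\mathcal E(f):\|f\|=1,\ f|_S=0\},$$
with $\lambda(V)=\infty$, and write $\lambda(x)=\lambda(\{x\})$. The function $\lambda$ is nondecreasing in $S$. Put
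$$T=\max_{S\neq\emptyset}\frac{|S|}{\lambda(S)},$$
and let $t_*>0$ be the unique solution of
$$\sum_{x\in V}\ \max_{S\ni x}\ q^{|S|}e^{-t_*\lambda(S)}=1. \tag{1}$$

**Theorem 1.** Let $L=t_*/H$. For every chain as above, $L\ge1/3$ and
$$t_*-H\log(9L)-2N\log q\ \le\ t_u(\varepsilon)\ \le\ t_*\Big[1+C_\varepsilon\Big(\frac{\log(2+L)}{L}\Big)^{1/3}\Big],$$
where $C_\varepsilon$ depends only on $\varepsilon$.

We always have $N\le H$, so the two bounds agree to first order as $L\to\infty$.

**Theorem 2 (order of magnitude).** The following hold with constants depending only on $q$ and $\varepsilon$.

(a) For every chain, $t_u(\varepsilon)\asymp t_*\asymp t_{\rm cov}+T$.

(b) If $\mu$ is uniform, in particular on every regular graph, $t_u(\varepsilon)\asymp t_{\rm cov}+Nt_{\rm rel}$.

(c) On every vertex-transitive graph, $t_u(\varepsilon)\asymp N(t_{\rm rel}+\log N)$.

Part (c) is the main theorem of [KMP] with all three of its quantitative hypotheses removed. Parts (a) and (b) give the order without the hypotheses of [GT].

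**Theorem 3 (location of the cutoff).** A sequence of lamplighter chains has cutoff if and only if $(t_{\rm cov}+T)/H\to\infty$. In that case $t_u(\varepsilon)\sim t_*$. The condition holds for every sequence of regular graphs with $N\to\infty$. For vertex-transitive graphs with $N\to\infty$,
$$t_u(\varepsilon)\sim t_*=\max_{S\ne\emptyset}\frac{|S|\log q+\log N}{\lambda(S)}. \tag{2}$$

The existence of $L^\infty$ cutoff can also be tested by the general criterion of Chen and Saloff-Coste [CS], once the orders of the mixing and relaxation times are known. The main content of Theorem 3 is the location.

**Theorem 4 (hypercube and tori).**

(a) On $\mathbb Z_2^d$, as $d\to\infty$,
$$t_u(\varepsilon)\sim d\,2^d\log\max\{q,4\}.$$

(b) More generally, fix $n\ge2$. The limit $\alpha_n=\lim_{d\to\infty}T(\mathbb Z_n^d)/(dn^d)$ exists, and on $\mathbb Z_n^d$, as $d\to\infty$,
$$t_u(\varepsilon)\sim dn^d\max\{2\log n,\ \alpha_n\log q\}.$$

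(c) Fix $d\ge2$. On $\mathbb Z_n^d$, as $n\to\infty$,
$$t_u(\varepsilon)\sim 4d\,\sigma_d\,(\log q)\,n^{d+2},\qquad \sigma_d=\sup_f\frac{|\{f=0\}|\int f^2}{\int|\nabla f|^2}\in(0,\infty).$$
Here $f$ ranges over the nonconstant functions in the Sobolev space $W^{1,2}(\mathbb R^d/\mathbb Z^d)$, and $|\cdot|$ is Lebesgue measure.

### Method

Let $U_t$ be the set of vertices not visited by time $t$. As observed in [PR], the problem is to estimate $\mathbf E\,q^{|U_t|}$. Leaving a set $U$ unvisited gains a factor $q^{|U|}$ and has probability about $e^{-t\lambda(U)}$. This competition between volume and eigenvalue goes back to Donsker and Varadhan [DV].

A union bound over all $U$ loses too much. We replace $U$ by a small subset with nearly the same eigenvalue and count these subsets instead. The encoding is modelled on the Kleitman–Winston algorithm [KW], with hitting probabilities in the role of adjacency. The same algorithm splits $U$ into pieces whose eigenvalues nearly add, and this gives the sharp constant.

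## 2. Preliminaries

We use three standard facts [LP, Lemma 10.2, Propositions 10.26 and 11.4]. With $p_t(x,y)=P^t(x,y)/\mu(y)$,
$$H\le2\max_x\mathbf E_\mu\tau_x,\qquad \mathbf E_\mu\tau_x=\sum_{t\ge0}\big(p_t(x,x)-1\big). \tag{3}$$
Also, Matthews' bound gives, for $I\subseteq V$ with $|I|\ge2$,
$$t_{\rm cov}\ge \log|I|\cdot\min_{x\ne y\in I}\mathbf E_x\tau_y. \tag{4}$$

For nonempty $S$, let $P_S^t(x,y)=\mathbf P_x(X_t=y,\tau_S>t)$. If $S\neq V$, this is the $t$-th power of the restriction of $P$ to $V\setminus S$, extended by zero. That restriction has nonnegative eigenvalues, the largest being $1-\lambda(S)$. Testing the indicator of a point outside $S$ gives $\lambda(S)\le1/2$.

For $\kappa\ge0$, the self-adjoint operator $G_S^\kappa=\sum_{t\ge0}(1+\kappa)^{-t-1}P_S^t$ has norm $1/(\lambda(S)+\kappa)$. If $\emptyset\ne A\subseteq B$, then $G_A^\kappa-G_B^\kappa$ is self-adjoint with nonnegative entries, so its norm is at most its largest row sum. Its row sum at $x$ is $\mathbf E_x\sum_{\tau_B\le t<\tau_A}(1+\kappa)^{-t-1}$. The strong Markov property at $\tau_B$ therefore gives
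$$\frac1{\lambda(A)+\kappa}\le\frac1{\lambda(B)+\kappa}+\max_{y\in B}\mathbf E_y\sum_{0\le t<\tau_A}(1+\kappa)^{-t-1}. \tag{5}$$

Define $t_1>0$ by $\sum_xe^{-t_1\lambda(x)}=1$.

**Lemma 5.**

(a) $\lambda(S)\ge1/H$ for all nonempty $S$, $\ \min_x\lambda(x)\le2/H$, and $H\ge N$.

(b) $p_t(x,y)\le1+H/(t+1)$ for all $x,y,t$.

(c) $T\ge Nt_{\rm rel}/2$.

(d) $\max\{t_1,\theta T\}\le t_*\le t_1+\theta T$. In particular, $t_*\ge H/3$ and $t_*\ge Nt_{\rm rel}/4$.

(e) If $\mu$ is uniform, then $T\le Nt_{\rm rel}$ and $t_1\ge(2N-2)\log N$.

*Proof.* (a) The first claim is (5) with $\kappa=0$ and $B=V$. The second follows from (3) and $\mathbf E_\mu\tau_x=\langle1,G^0_{\{x\}}1\rangle\le1/\lambda(x)$. For the third, choose $x$ with $\mu(x)\le1/N$. Its mean return time is at least $N$ and, by laziness, at most $1+H/2$. Hence $H\ge2N-2\ge N$.

(b) The kernel $p_t-1$ is positive semidefinite, so its maximum is attained on the diagonal. The terms of the series in (3) are nonnegative and nonincreasing, and their sum is at most $H$.

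(c) Let $(I-P)\phi=\gamma\phi$ with $\phi\neq0$. Choose the sign of $\phi$ so that $S=\{\phi\le0\}$ has at least $N/2$ elements. The function $f=\phi_+$ is nonzero, vanishes on $S$, and satisfies $(I-P)f\le\gamma f$ off $S$. Hence $\lambda(S)\le\gamma$.

(d) Taking singletons in (1) gives $t_*\ge t_1$. Each term in (1) is at most 1, which gives $t_*\ge\theta T$. For $x\in S$,
$$q^{|S|}e^{-(t_1+\theta T)\lambda(S)}\le e^{-t_1\lambda(x)},$$
which gives the upper bound. The last claims follow from (a), (c) and $\theta\ge\log 2$.

(e) If $f$ vanishes on $S$, Cauchy–Schwarz gives $\operatorname{Var}_\mu f\ge\mu(S)\|f\|^2$. Thus $\lambda(S)\ge\gamma|S|/N$. Testing $\mathbf 1_{V\setminus\{x\}}$ gives $\lambda(x)\le1/(2N-2)$. ∎

The next lemma is an exact form of the reduction in [PR].

**Lemma 6.** For $t\ge1$,
$$1+\delta(t)=\max_x\frac{\mathbf E_x[q^{|U_t|};\,X_t=x]}{\mu(x)}.$$

*Proof.* Randomizing the current lamp is an orthogonal projection $R$ of $L^2(\mu^\diamond)$, and $Q=R(I\otimes P)R$. So $Q$ is positive semidefinite. The kernel $Q^t(a,b)/\mu^\diamond(b)-1$ is then positive semidefinite too, and its largest absolute value is attained on the diagonal.

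Given the path of $X$, the visited lamps are independent and uniform, and the others are unchanged. Hence $Q^t((f,x),(f,x))=\mathbf E_x[q^{|U_t|-N};X_t=x]$. ∎

### Capacity

Fix $\kappa>0$ and define
$$\mathcal E_\kappa(f)=\mathcal E(f)+\kappa\|f\|^2,\qquad h_A(x)=\mathbf E_x(1+\kappa)^{-\tau_A},\qquad \operatorname{cap}(A)=\mathcal E_\kappa(h_A),$$
with $h_\emptyset=0$. The function $h_A$ is nondecreasing in $A$, equals 1 on $A$, and satisfies $(I-P+\kappa)h_A=0$ off $A$. It is therefore $\mathcal E_\kappa$-orthogonal to every function vanishing on $A$.

It follows that $h_A$ minimizes $\mathcal E_\kappa$ among functions equal to 1 on $A$. In particular $\operatorname{cap}(A)\le\kappa$. It also follows that
$$\operatorname{cap}(B)-\operatorname{cap}(A)=\mathcal E_\kappa(h_B-h_A)\qquad(A\subseteq B). \tag{6}$$

**Lemma 7.**

(a) If $f\ge a>0$ on a nonempty set $S$, then $\displaystyle\mathcal E_\kappa(f)\ge\frac{a^2}{1/\lambda(S)+1/\kappa}$.

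(b) If $\lambda(A)<\gamma$, then $\displaystyle\operatorname{cap}(A)\le\lambda(A)\frac{1+\kappa/\gamma}{1-\lambda(A)/\gamma}$.

*Proof.* (a) We may take $a=1$. The function $g=(1-f)_+$ vanishes on $S$ and satisfies $\mathcal E(g)\le\mathcal E(f)$ and $g+|f|\ge1$. By Cauchy–Schwarz,
$$1\le\|g\|+\|f\|\le\sqrt{\mathcal E(f)/\lambda(S)}+\|f\|\le\sqrt{\mathcal E_\kappa(f)\,(1/\lambda(S)+1/\kappa)}.$$

(b) Let $f$ attain the minimum defining $\lambda(A)$, and let $\bar f$ be its mean. Then $1-\bar f^2=\operatorname{Var}_\mu f\le\lambda(A)/\gamma$. The function $1-f/\bar f$ equals 1 on $A$, and its $\mathcal E_\kappa$-energy is $(\lambda(A)+\kappa\operatorname{Var}_\mu f)/\bar f^2$. ∎

## 3. The key estimate

**Proposition 8.** Suppose $s\ge t_*$ and $\ell:=s/H\ge10^8$. Put $\beta=(\ell^{-1}\log\ell)^{1/3}$. There are numbers $c_A\ge0$, indexed by the nonempty proper subsets $A$ of $V$, such that
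$$q^{|U|}-1\le\sum_{\emptyset\neq A\subseteq U}c_A\qquad\text{for every }U\subsetneq V, \tag{7}$$
and
$$\sum_Ac_A\,e^{-(1+18\beta)s\lambda(A)}\le\frac2\beta\, e^{-\beta\ell}. \tag{8}$$

*Proof.* Note that $\beta\le1/100$. Identify $V$ with $\{1,\dots,N\}$ and put
$$w(x)=\max_{S\ni x}q^{|S|}e^{-s\lambda(S)}.$$
Since $s\ge t_*$, we have $\sum_xw(x)\le1$. For $x\in S\subsetneq V$,
$$q^{|S|}\le w(x)e^{s\lambda(S)},\qquad\text{and in particular}\qquad |S|\le2s\lambda(S). \tag{9}$$

**Step 1: the algorithm.** Let $U$ be a nonempty proper subset of $V$. Call $U$ *light* if $\lambda(U)\le\beta^4\gamma$, and *heavy* otherwise. We use potentials and capacities with parameter
$$\kappa=\begin{cases}\beta\gamma&\text{if $U$ is light},\\ \lambda(U)&\text{if $U$ is heavy}.\end{cases}$$
In both cases $\kappa\ge\lambda(U)\ge1/H$.

Start with $A=\emptyset$ and all vertices unexamined. Repeatedly apply the first applicable rule below.

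1. If some unexamined $y\in V$ has $h_A(y)\ge\beta$, take the least such $y$ and mark it examined. Add it to $A$ if $y\in U$ and $h_A(y)<1-\beta$.
2. If some $y\in U$ has $h_A(y)<\beta$, add the least such $y$ to $A$ and call it a *seed*.
3. Stop.

Each use of rule 1 examines a new vertex and each use of rule 2 enlarges $A$, so the algorithm stops. From now on $A=A(U)\subseteq U$ denotes the output. Let $r_1,\dots,r_m$ be the seeds in order. The first step uses rule 2, so $m\ge1$.

Let $A_{i-1}$ be the current set just before $r_i$ is added, and let $A_m=A$. Thus $A_0=\emptyset$. Once a vertex of $U$ has been examined, its potential is at least $1-\beta$ from then on. Rule 1 is not applicable at the moments defining the sets $A_i$. Hence, for every $y\in U$ and $0\le i\le m$,
$$h_{A_i}(y)<\beta\quad\text{or}\quad h_{A_i}(y)\ge1-\beta.$$
For $i=0$ the first alternative holds throughout $U$. For $i=m$ the second does, because rule 2 is not applicable either. Therefore the sets
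$$S_i=\{y\in U:\ h_{A_{i-1}}(y)<\beta,\ h_{A_i}(y)\ge1-\beta\},\qquad 1\le i\le m,$$
partition $U$, and $r_i\in S_i$.

On $S_i$ we have $h_{A_i}-h_{A_{i-1}}\ge1-2\beta$. By (6) and Lemma 7(a),
$$\operatorname{cap}(A)\ge(1-2\beta)^2\sum_{i=1}^m\frac{\lambda(S_i)}{1+\lambda(S_i)/\kappa}. \tag{10}$$

Whenever a vertex $y$ is added, by either rule, the potential at $y$ rises by at least $\beta$. By the same two facts, the capacity rises by at least $\beta^2/(1/\lambda(y)+1/\kappa)\ge\beta^2/(2H)$. Thus
$$|A|\le2H\operatorname{cap}(A)/\beta^2. \tag{11}$$

**Step 2: a code for $A$.** Put $z=s\lambda(A)$, so that $z\ge\ell$. We associate with $U$ a *code* $(\mathbf r,J)$, where $\mathbf r$ is a possibly empty list of vertices and $J$ is a set of positive integers. The code will determine $A$ and satisfy
$$|\mathbf r|,\ |J|\le\frac{4z}{\beta^2\ell},\qquad J\subseteq\Big[1,\frac{8z}{\beta^4}\Big],\qquad q^{|U|}\le e^{(1+7\beta)z}\prod_{r\in\mathbf r}w(r). \tag{12}$$

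*Suppose $U$ is light.* Let $\mathbf r=(r_1,\dots,r_m)$. Let $J$ be the set of $j$ such that the $j$-th use of rule 1 adds a vertex.

These data let us rerun the algorithm without knowing $U$. Indeed, $\kappa$ is the same for all light sets. Whether rule 1 applies, and which vertex it examines, depend only on the current set and the vertices already examined. The set $J$ says whether to add that vertex. When rule 1 does not apply, we add the next seed, or stop if none remains. So the code determines $A$.

We have $\lambda(A)\le\lambda(U)\le\beta^4\gamma=\beta^3\kappa$. Lemma 7(b) gives
$$\operatorname{cap}(A)\le\frac{1+\beta}{1-\beta^4}\lambda(A)\le(1+2\beta)\lambda(A). \tag{13}$$
With (11), this gives $|A|\le4z/(\beta^2\ell)$, and hence the first part of (12).

All examined vertices lie in $W=\{h_A\ge\beta\}$. By Lemma 7(a),
$$\frac{\beta^2}{\operatorname{cap}(A)}\le\frac1{\lambda(W)}+\frac1\kappa.$$
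By (13), $\operatorname{cap}(A)\le2\beta^3\kappa\le\beta^2\kappa/2$. Therefore
$$\lambda(W)\le\frac{2\operatorname{cap}(A)}{\beta^2}\le\frac{4\lambda(A)}{\beta^2}.$$
In particular $W\ne V$, and (9) gives $|W|\le8z/\beta^2$. This proves the second part of (12).

Finally, (10), (13) and $\lambda(S_i)\le\beta^3\kappa$ give
$$\sum_i\lambda(S_i)\le\frac{(1+\beta^3)(1+2\beta)}{(1-2\beta)^2}\lambda(A)\le(1+7\beta)\lambda(A).$$
Multiplying the inequalities $q^{|S_i|}\le w(r_i)e^{s\lambda(S_i)}$ proves the third part.

*Suppose $U$ is heavy.* Let $\mathbf r$ be empty and let $J=A$. The empty list distinguishes this code from the codes of light sets, so it determines $A$.

Apply (5) with $B=U$. Its last term equals $\max_{y\in U}(1-h_A(y))/\kappa\le\beta/\kappa$. Since $\kappa=\lambda(U)$, we get
$$\frac1{\lambda(A)+\kappa}\le\frac{1/2+\beta}{\kappa},\qquad\text{so}\qquad \lambda(U)\le\frac{1+2\beta}{1-2\beta}\lambda(A)\le(1+7\beta)\lambda(A).$$
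Thus $\operatorname{cap}(A)\le\kappa\le2\lambda(A)$, and (11) gives the first part of (12). The second follows from Lemma 5(d):
$$N\le4s\gamma\le\frac{4s\lambda(U)}{\beta^4}\le\frac{8z}{\beta^4}.$$
The third follows from $q^{|U|}\le e^{s\lambda(U)}$.

**Step 3: summation.** Put $c_A=\max\{q^{|U|}:A(U)=A\}$, and $c_A=0$ if $A$ is never an output. Then (7) holds, because $A(U)\subseteq U$.

For each output $A$, choose a maximizing $U$ and take its code. Distinct outputs receive distinct codes. Fix an integer $k\ge\ell$ and consider the outputs with $\lceil z\rceil=k$, where $z=s\lambda(A)$. For these, (12) gives
$$c_Ae^{-(1+18\beta)z}\le e^{-11\beta z}\prod_{r\in\mathbf r}w(r)\le e^{-10\beta k}\prod_{r\in\mathbf r}w(r).$$

Set
$$a=\frac{4k}{\beta^2\ell}=\frac{4\beta k}{\log\ell},\qquad b=\frac{8k}{\beta^4}.$$
The number of possible sets $J$ is at most
$$\sum_{j\le a}\binom{\lfloor b\rfloor}{j}\le\Big(\frac{eb}{a}\Big)^a=\Big(\frac{2e\ell}{\beta^2}\Big)^a\le\ell^{2a}=e^{8\beta k}.$$
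Since $\sum_xw(x)\le1$, the sum of $\prod_{r\in\mathbf r}w(r)$ over all lists of length at most $a$ is at most $a+1\le e^{\beta k}$.

So the outputs with $\lceil z\rceil=k$ contribute at most $e^{-\beta k}$ to the left side of (8). Summing over $k\ge\ell$ proves (8). ∎

## 4. Proof of Theorem 1

The bound $L\ge1/3$ is in Lemma 5(d).

### Upper bound

Take $s,\ell,\beta$ as in Proposition 8. Put $u=\lfloor H\rfloor$ and $t=\lceil(1+19\beta)s\rceil$. Since $H\le\beta s$, we have
$$t-u\ge(1+18\beta)s,\qquad t\le(1+20\beta)s.$$
The spectral decomposition of the killed kernel and Lemma 5(b) give
$$\mathbf P_x(A\subseteq U_t,\,X_t=x)=P_A^t(x,x)\le e^{-(t-u)\lambda(A)}P_A^u(x,x)\le2\mu(x)e^{-(t-u)\lambda(A)}.$$
Combining this with Lemma 6, (7) and (8),
$$\delta(t)\le\max_x\big(p_t(x,x)-1\big)+2\sum_Ac_Ae^{-(t-u)\lambda(A)}\le\frac1\ell+\frac4\beta e^{-\beta\ell}.$$
The right side depends only on $\ell$ and tends to zero. Choose $\ell_0=\ell_0(\varepsilon)\ge10^8$ so that it is at most $\varepsilon$ for all $\ell\ge\ell_0$.

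If $L\ge\ell_0$, take $s=t_*$. This gives $t_u(\varepsilon)\le t_*[1+20(L^{-1}\log L)^{1/3}]$. Otherwise take $s=\ell_0H$, which gives $t_u(\varepsilon)\le2\ell_0H\le6\ell_0t_*$. Both bounds are of the required form for a suitable $C_\varepsilon$.

### Lower bound

For $t\ge1$, define a measure on paths by $\nu_t(\cdot)=\sum_x\mathbf P_x(\,\cdot\,,X_t=x)$. Its total mass is $\operatorname{tr}P^t\ge1$. Averaging over $x\sim\mu$ in Lemma 6 gives
$$\delta(t)\ge\int(q^{|U_t|}-1)\,d\nu_t. \tag{14}$$
For nonempty proper $S$ we also have
$$\nu_t(S\subseteq U_t)=\operatorname{tr}P_S^t\ge(1-\lambda(S))^t. \tag{15}$$

For each $x$, let $S_x\ni x$ attain the maximum in (1), and let $w(x)$ be that maximum. The function $g(k)=(q^k-1)/k$ is increasing for $k\ge1$. So for every nonempty $U$,
$$q^{|U|}-1=\sum_{x\in U}g(|U|)\ge\sum_{x\in V}g(|S_x|)\mathbf 1_{\{S_x\subseteq U\}}.$$
Using (14), (15) and $g(k)\ge q^k/(2k)$, we obtain
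$$\delta(t)\ge\sum_x\frac{q^{|S_x|}}{2|S_x|}\big(1-\lambda(S_x)\big)^t. \tag{16}$$

Put $v=H\log(9L)\ge H$ and suppose $1\le t\le t_*-v-2\theta N$. Consider $x$ with $w(x)\ge1/(2N)$, and write $\lambda=\lambda(S_x)$. Since $t_*\lambda=\theta|S_x|-\log w(x)$,
$$|S_x|/2\le t_*\lambda\le\theta N+\log(2N)\le2\theta N.$$
As $\lambda\le1/2$,
$$(1-\lambda)^t\ge e^{-t\lambda-t\lambda^2}\ge e^{-\lambda(t+2\theta N)}\ge e^{-\lambda t_*}e^{\lambda v}.$$
The function $e^{\lambda v}/\lambda$ is increasing for $\lambda\ge1/H$. Hence the term of (16) indexed by $x$ is at least
$$w(x)\frac{e^{\lambda v}}{4t_*\lambda}\ge w(x)\frac{e^{v/H}}{4L}=\frac94w(x).$$
By (1), the vertices with $w(x)\ge1/(2N)$ have total weight at least $1/2$. Thus $\delta(t)\ge9/8>\varepsilon$. Clearly $\delta(0)>1$ as well, and the lower bound follows. ∎

We record one more bound. Apply (14) and (15) to a singleton with $\lambda(x)\le2/H$. This gives $\delta(t)\ge(1-\lambda(x))^t\ge e^{-4t/H}$, so
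$$t_u(\varepsilon)\ge\frac H4\log\frac1\varepsilon. \tag{17}$$

## 5. Proofs of Theorems 2 and 3

We use two known bounds on hitting times. Oliveira and Peres [OP, Theorem 1] proved that every regular graph satisfies
$$H\le20N\sqrt{t_{\rm rel}+1}\le30N\sqrt{t_{\rm rel}}. \tag{18}$$
Tessera and Tointon [TT, Theorem 1.8] proved that simple random walk on a vertex-transitive graph, started at any $x$, hits any $y\ne x$ before returning to $x$ with probability at least
$$c\min\Big\{1,\frac{N}{\deg\cdot\operatorname{diam}^2\cdot\log N}\Big\},$$
where $c>0$ is universal. By the commute time identity, such graphs satisfy
$$H\le C\big(N+\deg\cdot\operatorname{diam}^2\cdot\log N\big). \tag{19}$$
We need (19) only for Theorem 2(c).

Let $\mathcal N(a)$ be the number of eigenvalues of $I-P$ in $[0,a)$, counted with multiplicity.

**Lemma 9.** Suppose the symmetries of $P$ act transitively on $V$. Then for $a>0$ and nonempty $S$,
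$$\frac1{\lambda(S)}\le\mathcal N(a)\,t_{\rm rel}+\frac N{a|S|}.$$

*Proof.* Let $f$ vanish on $S$. Write $f=\bar f+f_1+f_2$, where $f_1$ and $f_2$ are its spectral components in $(0,a)$ and $[a,\infty)$.

By transitivity, the sum of the squares of an orthonormal eigenbasis for $(0,a)$ is the constant function $\mathcal N(a)-1$. Hence $|f_1|\le\sqrt{\mathcal N(a)-1}\,\|f_1\|$ everywhere. Averaging $f$ over $S$ gives
$$|\bar f|\le\sqrt{\mathcal N(a)-1}\,\|f_1\|+\sqrt{N/|S|}\,\|f_2\|.$$
Since $\mathcal E(f)\ge\gamma\|f_1\|^2+a\|f_2\|^2$, Cauchy–Schwarz gives
$$\bar f^2\le\Big(\frac{\mathcal N(a)-1}\gamma+\frac N{a|S|}\Big)\mathcal E(f).$$
Now add $\operatorname{Var}_\mu f\le\mathcal E(f)/\gamma$. ∎

### Proof of Theorem 2

**(a)** Theorem 1 gives $t_u(\varepsilon)\lesssim t_*$. Since $N\le H$, it also gives $t_u(\varepsilon)\ge t_*/2$ once $L$ exceeds a constant depending on $q$. For smaller $L$, use (17). Thus
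$$t_u(\varepsilon)\asymp t_*\asymp t_1+T.$$
It remains to show that $t_{\rm cov}\lesssim t_*$ and $t_1\lesssim t_{\rm cov}+T$.

Let $u=\lfloor H\rfloor$. For integers $t\ge t_1$, Lemma 5 gives
$$\mathbf P_x(U_{u+t}\ne\emptyset)\le2\sum_y\mathbf P_\mu(\tau_y>t)\le2\sum_ye^{-t\lambda(y)}\le2e^{-(t-t_1)/H}.$$
So $t_{\rm cov}\le t_1+CH\lesssim t_*$.

For the other bound, list the numbers $1/\lambda(x)$ as $H_1\ge\dots\ge H_N$. Choose $k$ maximizing $H_k\log(k+1)$ and call the maximum $M$. Then
$$\sum_je^{-2M/H_j}\le\sum_{j\ge1}(j+1)^{-2}<1,$$
so $t_1\le2M$.

Let $B$ consist of the vertices corresponding to $H_1,\dots,H_k$. For $x\in B$ put
$$B_x=\{y\in V:\mathbf E_y\tau_x\le H_k/2\}.$$
By (5) with $\kappa=0$, we have $1/\lambda(B_x)\ge H_k/2$. Hence $|B_x|\le\Delta:=2T/H_k$.

Join distinct $x,y\in B$ if $y\in B_x$ or $x\in B_y$. This graph has at most $k(\Delta-1)$ edges. By Turán's theorem it has an independent set $I$ with $|I|\ge k/(2\Delta)$. By (4), $H_k\log|I|\le2t_{\rm cov}$, which is trivial if $|I|=1$. Therefore
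$$M\le H_k\log(4\Delta|I|)\le4\Delta H_k+2t_{\rm cov}=8T+2t_{\rm cov}.$$

**(b)** This follows from (a) and Lemma 5(c),(e).

**(c)** Lemma 5 gives $N\log N\le t_1\le H\log N$ and $T\asymp Nt_{\rm rel}$. So it suffices to prove
$$H\log N\lesssim N(t_{\rm rel}+\log N).$$
If $t_{\rm rel}\ge\log^2N$, this follows from (18). Suppose instead that $t_{\rm rel}<\log^2N$. We show that $H\lesssim N$.

If $\deg>\sqrt N$, then $\operatorname{tr}(2P-I)^2=N/\deg<\sqrt N$, so $\mathcal N(1/4)\le4\sqrt N$. Lemmas 5(a) and 9 give
$$H\le8\sqrt N\log^2N+8N\lesssim N.$$

If $\deg\le\sqrt N$, use the spectral bound $|p_t(x,y)-1|\le Ne^{-\gamma t}$. It implies $\operatorname{diam}\le1+t_{\rm rel}\log N\le1+\log^3N$. Now (19) gives $H\lesssim N$. ∎

### Proof of Theorem 3

By Theorem 2(a), the stated condition is equivalent to $L\to\infty$. If it holds, Theorem 1 and $N\le H$ give $t_u(\varepsilon)\sim t_*$ for every $\varepsilon$, and hence cutoff.

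If $L$ is bounded along a subsequence, then $t_u(1/2)=O(H)$ along it. By (17), a sufficiently small fixed $\varepsilon$ then satisfies $t_u(\varepsilon)\ge2t_u(1/2)$ along that subsequence. So there is no cutoff.

On a regular graph, Lemma 5 and (18) give
$$t_*\ge\max\{N\log N,\ Nt_{\rm rel}/4\}\ge\tfrac12N\sqrt{t_{\rm rel}\log N}\ge\tfrac1{60}H\sqrt{\log N}.$$
Thus $L\to\infty$ as $N\to\infty$.

Finally, for a transitive chain all the terms of (1) are equal. Equation (1) then reads $\max_Sq^{|S|}e^{-t_*\lambda(S)}=1/N$, which is the formula for $t_*$ in (2). ∎

## 6. Proof of Theorem 4

By Theorem 3 it suffices to evaluate $t_*$. On $\mathbb Z_n^d$ we have $N=n^d$, and the eigenvalues of $I-P$ are
$$\frac1d\sum_{j=1}^d\sin^2\frac{\pi k_j}n,\qquad k\in\mathbb Z_n^d. \tag{20}$$
In particular $t_{\rm rel}=d/\sin^2(\pi/n)$.

### Parts (a) and (b)

Fix $n$. A test function that ignores the last coordinate shows that
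$$\lambda_{\mathbb Z_n^{d+1}}(S\times\mathbb Z_n)\le\frac d{d+1}\lambda_{\mathbb Z_n^d}(S).$$
So $T/(dN)$ is nondecreasing in $d$. It is bounded by Lemma 5(e), and hence $\alpha_n$ exists. Lemma 5 also gives
$$t_*\ge\max\{(2N-2)\log N,\ \theta T\}.$$

For uniformly random $k$, the quantity (20) is an average of $d$ independent $[0,1]$-valued variables of mean $1/2$. Hoeffding's inequality gives $\mathcal N(1/2-d^{-1/4})\le Ne^{-2\sqrt d}$. By Lemma 9, uniformly over $1\le|S|\le d^2$,
$$\frac1{\lambda(S)}\le(2+o(1))\frac N{|S|}.$$
For these sets, the ratio in (2) is at most $(2+o(1))N(\theta+\log N)$. For $|S|>d^2$ we have $\log N=o(|S|)$, so the ratio is at most $(\theta+o(1))T$. Thus
$$t_*\sim\max\{2N\log N,\ \theta T\},$$
which proves (b).

For $n=2$, take $S=\{x:x_1=0\}$. Testing $\mathbf 1_{V\setminus S}$ gives $\lambda(S)\le1/(2d)$, so $T\ge dN$. Lemma 5(e) gives $T\le dN$. Hence $\alpha_2=1$, which proves (a).

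### Part (c)

Fix $d$. We have $T\asymp_d Nn^2$, while (18) gives $t_1\le H\log N=O_d(Nn\log n)$. By Lemma 5(d), $t_*\sim\theta T$. It remains to show that
$$\sigma_{d,n}:=\frac T{4dn^{d+2}}\longrightarrow\sigma_d.$$
This sequence is bounded above and away from zero.

Identify functions on $\mathbb Z_n^d$ with functions on $\mathbb R^d/\mathbb Z^d$ that are constant on grid cubes of side $1/n$. For $n\ge3$,
$$D_n(f):=4dn^2\mathcal E(f)=\sum_{j=1}^d\big\|n\big(f(\cdot+e_j/n)-f\big)\big\|_2^2.$$
So $\sigma_{d,n}$ is the maximum of $|\{f=0\}|\,\|f\|_2^2/D_n(f)$ over nonconstant step functions.

*Lower limit.* Let $f\in W^{1,2}$ be nonconstant with $|\{f=0\}|>0$. Let $f_n$ be obtained by averaging $f$ over each grid cube. Then $f_n\to f$ in $L^2$. Averaging is an $L^2$ contraction that commutes with grid translations, so $D_n(f_n)\le\int|\nabla f|^2$.

For $0<\eta<\|f\|_2$, put $g_n=(|f_n|-\eta)_+$. Then
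$$D_n(g_n)\le\int|\nabla f|^2,\qquad \liminf\|g_n\|_2\ge\|f\|_2-\eta,\qquad \liminf|\{g_n=0\}|\ge|\{f=0\}|.$$
The last inequality uses convergence in measure. Letting $\eta\downarrow0$ and taking the supremum over $f$ gives $\liminf\sigma_{d,n}\ge\sigma_d$.

*Upper limit.* Let $S_n$ attain $T$, and let $f_n$ attain $\lambda(S_n)$ with $\|f_n\|_2=1$. Then $D_n(f_n)=\mu(S_n)/\sigma_{d,n}$ is bounded.

We first check that $\mu(S_n)$ stays away from zero. Choose representatives $|k_j|\le n/2$ in (20). Since $|\sin(\pi k_j/n)|\ge2|k_j|/n$, an eigenvalue below $4\gamma$ must have all $|k_j|\le3$. So $\mathcal N(4\gamma)\le7^d$. Lemmas 5(c) and 9 give
$$\frac{t_{\rm rel}}2\le\frac{\mu(S_n)}{\lambda(S_n)}\le7^d\mu(S_n)\,t_{\rm rel}+\frac{t_{\rm rel}}4.$$
Hence $\mu(S_n)\ge7^{-d}/4$.

For real $v$, telescoping over grid steps gives
$$\|f_n(\cdot+ve_j)-f_n\|_2\le(|v|+1/n)\sqrt{D_n(f_n)}.$$
By the Kolmogorov–Riesz theorem, $(f_n)$ is precompact in $L^2$. Pass to a subsequence along which $\sigma_{d,n}$ tends to its upper limit and $f_n\to f$ in $L^2$.

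The difference quotients of $f_n$ are bounded in $L^2$ and converge in the sense of distributions to the partial derivatives of $f$. Therefore $f\in W^{1,2}$ and
$$\int|\nabla f|^2\le\liminf D_n(f_n).$$
Convergence in measure gives $|\{f=0\}|\ge\limsup\mu(S_n)>0$. Since $\|f\|_2=1$, the function $f$ is nonconstant. Using it in the definition of $\sigma_d$ gives $\sigma_d\ge\limsup\sigma_{d,n}$. ∎

### Both terms in (2) can matter at once

In all the examples of Theorem 4, $t_*\sim\max\{t_1,\theta T\}$. This simpler formula fails for general transitive chains.

Let $M=q^k$ and $V=\{1,\dots,k\}\times\{1,\dots,M\}$. The chain holds with probability $1/2$, jumps to a uniform point of $V$ with probability $1/(2k^2)$, and otherwise resamples its first coordinate uniformly. Then $t_{\rm rel}=2k^2$ and $\mathcal N(1/2)=M$. As $k\to\infty$, Lemmas 5(e) and 9 give
$$\theta T\le2\theta k^2N,\qquad t_1\le(2k^2M+2N)\log N\sim2\theta k^2N.$$
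A fibre $S=\{1,\dots,k\}\times\{1\}$ has $\lambda(S)\le1/(2k^2M)$. The formula for $t_*$ in (2) then gives $t_*\ge4\theta k^2N$. Thus $t_*\sim t_1+\theta T$, with the two terms asymptotically equal. Both bounds in Lemma 5(d) are therefore asymptotically attained.
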